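\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}

\title[Strong Shocks in Causal Relativistic Navier-Stokes Theory]
{Strong shocks in causal relativistic Navier-Stokes theory:\\ A frame in which every Lax shock has a profile, and the failure of sharp causality}
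\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In classical gas dynamics every Lax shock has a viscous profile. For causal relativistic Navier-Stokes equations this was known for barotropic fluids, in the formulation of Freist\"uhler and Temple, but for fluids with a conserved particle number only weak shocks had been treated. We remove the restriction on the amplitude. Starting from the wave operator viscosity of Chaddha and Reintjes, we construct, for prescribed equation of state, shear viscosity, bulk viscosity and conductivity, a hydrodynamic frame in which the five equations form a causal and linearly stable semilinear wave system. Under Weyl's conditions on the equation of state we prove that a discontinuity of any strength has a profile if and only if it is a Lax shock. The profile is unique and produces entropy at every point. We also decide whether all shocks have profiles in the sharply causal Bemfica-Disconzi-Noronha model, a question raised in 2021 for which numerical evidence suggested a positive answer. The answer is positive for exactly one choice of parameters, $\chi=\lambda=4\eta$. For every other causal choice, all sufficiently strong shocks fail to have a profile.
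\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Viscosity and heat conduction turn a shock front into a thin smooth layer. For the classical Navier-Stokes equations this is a theorem of Weyl and Gilbarg \cite{Weyl,Gilbarg}: in a gas with a convex equation of state, each Lax shock is the limit of a travelling wave, unique up to translation, whatever the strength of the shock and the size of the transport coefficients. The theorem links the Navier-Stokes equations to the entropy condition for the Euler equations.

In Relativity the existence of such layers competes with causality. The equations of Eckart and Landau \cite{Eckart,LL} are not causal. Causal theories have finite characteristic speeds, and a smooth layer is typically lost when the incoming flow exceeds them. In theories of Israel-Stewart type this happens at a finite Mach number \cite{OH,BR,OD}. The first order theories of Freist\"uhler and Temple \cite{FT14,FT17,FT18}, of Bemfica, Disconzi and Noronha \cite{BDN,BDN22} and of Kovtun \cite{Kovtun} offer more room. Their characteristic speeds depend on the \emph{hydrodynamic frame}, that is, on how density and velocity are defined away from equilibrium, and the frame can be changed without changing the transport coefficients. This leads to the following question. \textit{Given a relativistic gas with its viscosities and its heat conductivity, is there a causal frame in which all shock waves have profiles? And is it enough for this that the fastest characteristic speed be the speed of light?}

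For barotropic fluids, which are described by four fields, Freist\"uhler and Temple proved that all Lax shocks have profiles in their formulation \cite{FT14,FT24}. A gas with a conserved particle number needs five fields. Causal five-field theories are constructed in \cite{FT17,F20,BDN22}, and Armas \cite{Armas} recently gave linearly stable and causal frames for arbitrary equations of state. The best result on their shock structure known to us is that of Freist\"uhler \cite{F25}, which gives profiles for shocks of sufficiently small amplitude. Larger shocks have been studied numerically \cite{PMP}.

The second part of the question arose for the Bemfica-Disconzi-Noronha (BDN) model of pure radiation. Freist\"uhler \cite{F21} proved that strong shocks have no profiles if all characteristic speeds are subluminal. He left open whether all shocks have profiles in the \emph{sharply causal} frames, in which the fastest speed equals that of light; see also \cite[Sec.~4]{FT24}. Pandya and Pretorius \cite{PP} gave numerical evidence that they do, and sharply causal frames have been recommended on this ground \cite{BF}. Pellhammer \cite{P23,P24} showed that some of these profiles must oscillate if they exist, and profiles are constructed by singular perturbation theory in \cite{GSP}.

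In this paper we answer both parts. Our starting point is the work of Chaddha and Reintjes \cite{CR}, who regularize the barotropic Euler equations by the artificial viscosity $\varepsilon\,\Box u^\mu$. Two features of their model matter here. The wave operator is non-degenerate on every subluminal front, and contracting the profile equation with the four-velocity determines the density in terms of the velocity, which reduces the problem to one scalar function. We show that both features can be carried over to a fluid with five fields and physical transport coefficients.

Consider a fluid with energy density $\rho$, particle density $n$, pressure $p$, enthalpy density $w=\rho+p$, temperature $\theta$ and four-velocity $u^\mu$. Let $\alpha$ be the chemical potential divided by $\theta$, and let $\sigma$ be the speed of sound. The Euler equations are\footnote{The metric is $g=\mathrm{diag}(-1,1,1,1)$, $u^\mu u_\mu=-1$ and $\Box=\partial^\nu\partial_\nu$. We write $\Pi^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, $D=u^\nu\partial_\nu$, $\vartheta=\partial_\nu u^\nu$ and $\Sigma^{\mu\nu}=\Pi^{\mu\gamma}\Pi^{\nu\delta}(\partial_\gamma u_\delta+\partial_\delta u_\gamma)-\frac23\Pi^{\mu\nu}\vartheta$. The symbols $p_\rho$, $p_n$ denote the derivatives of $p=p(\rho,n)$.}
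\beq\label{Euler}
\partial_\nu T^{\mu\nu}=0,\quad \partial_\nu N^\nu=0,\qquad T^{\mu\nu}=wu^\mu u^\nu+pg^{\mu\nu},\quad N^\nu=nu^\nu .
\eeq
Let the shear viscosity $\eta>0$, the bulk viscosity $\zeta\ge0$ and the conductivity $\kappa>0$ be arbitrary smooth functions of the thermodynamic state. (The heat conductivity of \cite{LL} is $\kappa w^2/(n\theta)^2$.) We study the equations
\beq\label{NS}
\begin{aligned}
\partial_\nu\cT^{\mu\nu}&=0,&\qquad \cT^{\mu\nu}&=T^{\mu\nu}-\Omega^{\mu\nu}-\Omega^{\nu\mu}+g^{\mu\nu}\tr\Omega,\\
\partial_\nu\cN^\nu&=0,&\cN^\nu&=N^\nu-\Gamma^\nu,
\end{aligned}
\eeq
where
\beq\label{Omega}
\begin{gathered}
\Omega^\mu{}_\nu=\eta\,\partial_\nu u^\mu+u^\mu\omega_\nu,\qquad
\omega_\nu=\frac{a\,\partial_\nu p-\eta n\theta\,\partial_\nu\alpha}{w},\\
\Gamma_\nu=\frac nw\Big(\omega_\nu+\frac\eta w\,\partial_\nu p\Big)+\kappa\,\partial_\nu\alpha,\qquad
a=\frac{\zeta+(\frac13+\sigma^2)\eta+\kappa p_n^2/\theta}{\sigma^2(1-\sigma^2)}>0 .
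\end{gathered}
\eeq
We call \eqref{NS} the Navier-Stokes equations in the \emph{luminal frame}. If one sets $\omega=0$ and $\eta=\varepsilon$, the first equation becomes the equation $\partial_\nu T^{\mu\nu}=\varepsilon\,\Box u^\mu$ of \cite{CR}. The way $\Omega$ is symmetrized follows the heat conduction term of Freist\"uhler and Temple \cite{FT18,FT24}. Our results are the following.

\begin{itemize}[leftmargin=.8cm]
\item[(I)] Proposition \ref{Prop_frame} shows that \eqref{NS} has the transport coefficients $\eta,\zeta,\kappa$, that its principal part is the wave operator on all five fields, and that its constant states are linearly stable.
\item[(II)] Theorem \ref{Thm_profiles} is the relativistic counterpart of Gilbarg's theorem. A discontinuity has a profile in \eqref{NS} if and only if it is a Lax shock, and the profile is unique. There is no restriction on the strength of the shock or on the ratios of $\eta,\zeta,\kappa$.
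\item[(III)] Theorem \ref{Thm_BDN} shows that one luminal speed is not enough. Among all causal BDN frames there is exactly one in which every Lax shock has a profile. In the other sharply causal frames, the layer of a strong shock overshoots the downstream velocity and ends at the \emph{slow} characteristic speed.
\end{itemize}

We do not address the dynamical stability of the profiles. We also note that in the luminal frame, as in \cite{FT18}, the dissipative terms need not vanish on inhomogeneous equilibria such as rigid rotations; see \cite{Armas,F25} for a discussion of this property.

\section{Statement of Results}

\subsection{The equation of state}
Set $\beta=1/\theta$. We describe the fluid by the function $\phi(\beta,\alpha)=p/\theta$, so that
\[
\rho=-\phi_\beta,\qquad n=\phi_\alpha,\qquad ns=\phi+\beta\rho-\alpha n,\qquad \sigma^2=p_\rho+\frac nw\,p_n,
\]
where $s$ is the entropy per particle. We use the following assumptions.
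\begin{itemize}[leftmargin=1cm]
\item[(A1)] $\phi$ is smooth on an open convex set $\cO\subset(0,\infty)\times\R$ and has positive definite Hessian. Moreover $p,\rho,n>0$ and $\sigma<1$.
\item[(A2)] $\phi\to\infty$ at every boundary point of $\cO$. Both $(n,s)$ and $(p,s)$ are global coordinates on $\cO$, with range $(0,\infty)\times(s_0,\infty)$ for some $s_0\in[-\infty,\infty)$, and $\rho\to0$ as $n\to0$ at fixed $s$.
\item[(A3)] The function $V(p,s)=w/n^2$ satisfies $V_s>0$ and $V_{pp}>0$.
\end{itemize}
Assumption (A1) is thermodynamic stability together with subluminal sound, and (A2) says that the state space is complete. Assumption (A3) is the relativistic form of Weyl's conditions \cite{Israel,Thorne}. We verify all three for ideal gases in the appendix. As unknowns we take the Godunov variables \cite{Godunov,RS}
\[
\psi=(\psi_0,\dots,\psi_3,\psi_4)=(\beta u_\mu,\alpha).
\]

\subsection{Transport coefficients, causality and Fourier-Laplace modes}
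The dissipative terms of any first order theory can be decomposed as
\beq\label{decomp}
\begin{aligned}
\cT^{\mu\nu}-T^{\mu\nu}&=\cE u^\mu u^\nu+\cP\,\Pi^{\mu\nu}+\cQ^\mu u^\nu+u^\mu\cQ^\nu+\pi^{\mu\nu},\\
\cN^\nu-N^\nu&=\cM u^\nu+\cJ^\nu,
\end{aligned}
\eeq
with $\cQ,\cJ,\pi$ orthogonal to $u$ and $\pi$ trace-free. Passing to the fields $\rho+\cE$, $n+\cM$, $u+\cQ/w$ removes $\cE,\cM,\cQ$ up to terms of second order. Following \cite{FT17,Kovtun}, we say that the theory is \emph{first order equivalent} to the Landau-Lifshitz equations with coefficients $\eta,\zeta,\kappa$ if
\beq\label{equiv}
\pi^{\mu\nu}=-\eta\Sigma^{\mu\nu},\qquad \cJ^\mu-\frac nw\cQ^\mu=-\kappa\,\Pi^{\mu\nu}\partial_\nu\alpha,\qquad \cP-p_\rho\cE-p_n\cM=-\zeta\vartheta
\eeq
for all gradients $\partial\psi$ that satisfy \eqref{Euler}.

\begin{Prop}\label{Prop_frame}
Assume {\rm(A1)}.\\
\textbf{(i)} The Lorentz invariant system \eqref{NS} is first order equivalent to the Landau-Lifshitz equations with coefficients $\eta,\zeta,\kappa$.\\
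\textbf{(ii)} It is equivalent to a semilinear wave system $\Box\psi=\mathcal R(\psi,\partial\psi)$ with $\mathcal R$ smooth and $\mathcal R(\psi,0)=0$. In particular it is causal, and it is locally well-posed for $H^3\times H^2$ perturbations of a constant state that take values in a compact subset of the state space.\\
\textbf{(iii)} At every constant state, with any velocity, each Fourier-Laplace mode $e^{\Lambda t+i\xi\cdot x}$ of the linearized equations with $\xi\in\R^3\setminus\{0\}$ satisfies $\operatorname{Re}\Lambda<0$.
\end{Prop}

\subsection{Shock profiles and entropy production}
Consider two states $\psi_-\ne\psi_+$ separated by a plane front that moves slower than light. After a Lorentz transformation the front is $\{x=0\}$, $x\equiv x^1$, with $\psi_-$ on the left. The Rankine-Hugoniot (RH) conditions state that
\beq\label{RH}
T^{\mu1}(\psi_\pm)=q^\mu,\qquad N^1(\psi_\pm)=j
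\eeq
for some constants $q^\mu$, $j$. Suppose $j\neq0$. After a reflection we have $j>0$, and then $q^0>|(q^2,q^3)|$. A boost along the front therefore achieves $q^2=q^3=0$, so that $u^2_\pm=u^3_\pm=0$. We always use this normalization. With $v=u^1/u^0$, the discontinuity is a \emph{Lax shock} if $j>0$ and
\beq\label{Lax}
v_->\sigma_-,\qquad v_+<\sigma_+ .
\eeq
A \emph{profile} is a locally absolutely continuous function $\psi(x)$ such that
\beq\label{profile}
\cT^{\mu1}=q^\mu,\quad \cN^1=j\quad\text{a.e.},\qquad \lim_{x\to\pm\infty}\psi(x)=\psi_\pm .
\eeq

\begin{Thm}\label{Thm_profiles}
Assume {\rm(A1)--(A3)}, and let $\psi_-\ne\psi_+$ satisfy \eqref{RH}.\\
\textbf{(I)} The discontinuity has a profile in \eqref{NS} if and only if it is a Lax shock.\\
\textbf{(II)} The profile of a Lax shock is unique up to translation. It is smooth, has $u^2=u^3=0$, and approaches $\psi_\pm$ exponentially. If $\eta,\zeta,\kappa$ are multiplied by $\varepsilon$, the profile becomes $\psi(x/\varepsilon)$, which differs from the shock by $O(\varepsilon^{1/2})$ in $L^2(\R)$.\\
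\textbf{(III)} At every point of the profile, the entropy current $\mathfrak s^\nu=\phi u^\nu-\psi_\mu\cT^{\mu\nu}-\alpha\cN^\nu$ satisfies $\partial_\nu\mathfrak s^\nu>0$.
\end{Thm}

\subsection{The Bemfica-Disconzi-Noronha model}
The BDN model \cite{BDN} describes pure radiation, $\rho=3p\propto\theta^4$, by $\partial_\nu\cT^{\mu\nu}=0$. In the notation \eqref{decomp},
\beq\label{BDN}
\cE=3\cP=\chi(3D\ln\theta+\vartheta),\quad \cQ^\mu=\lambda(\Pi^{\mu\nu}\partial_\nu\ln\theta+Du^\mu),\quad \pi^{\mu\nu}=-\eta\Sigma^{\mu\nu}.
\eeq
Here $\eta(\theta)>0$ is smooth, and the frame is fixed by the constants $\chi/\eta$ and $\lambda/\eta$. The causal frames are given by
\beq\label{causal}
\chi\ge4\eta,\qquad \lambda\ge\frac{3\chi\eta}{\chi-\eta},
\eeq
and the sharply causal ones are those with equality in the second condition. Lax shocks are defined as above, with $q^0>0$ in place of $j>0$ and with $\sigma=1/\sqrt3$. Up to a scaling of the pressure they are parametrized by the upstream velocity $v_-\in(1/\sqrt3,1)$. As in \cite{F21}, profiles in this model are understood to have $u^2=u^3=0$.

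\begin{Thm}\label{Thm_BDN}
Assume \eqref{causal}.\\
\textbf{(I)} If $\chi=\lambda=4\eta$, then every Lax shock has a profile in the BDN model. The profile is smooth and unique up to translation.\\
\textbf{(II)} For every other choice of $\chi/\eta$ and $\lambda/\eta$ there is a $v_*<1$ such that no Lax shock with $v_->v_*$ has a profile.
\end{Thm}

For frames that are not sharply causal, part (II) is the theorem of \cite{F21}. The new cases are the sharply causal frames with $\chi>4\eta$. For these our proof rests on a quantity that decays like a small negative power of the upstream Lorentz factor, which may explain why the obstruction was not seen in simulations.

We prove Proposition \ref{Prop_frame} in Section \ref{Sec_frame}, Theorem \ref{Thm_profiles} in Section \ref{Sec_profiles} and Theorem \ref{Thm_BDN} in Section \ref{Sec_BDN}.

\section{Transport Coefficients, Causality and Decay of Modes}\label{Sec_frame}

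\subsection{The dissipation matrix}
Since $(\rho,n)$ is the gradient of $\phi$ with respect to $(-\beta,\alpha)$, we have $d(-\beta,\alpha)=H\,d(\rho,n)$ for a symmetric positive definite matrix $H$. Differentiating $\phi=\beta p$ gives
\beq\label{Gibbs}
\beta\,dp=-w\,d\beta+n\,d\alpha .
\eeq
With $U=(w,n)^T$ it follows that
\beq\label{H}
HU=\beta\,(p_\rho,p_n)^T,\qquad U\cdot HU=\beta w\sigma^2 .
\eeq
In particular $\sigma>0$. Let capital indices run from $0$ to $4$, and set $F^{\mu\nu}=T^{\mu\nu}$, $F^{4\nu}=N^\nu$. From $d\psi_\mu=\beta\,du_\mu+u_\mu\,d\beta$ we obtain
\beq\label{potential}
d(\phi u^\nu)=T^{\mu\nu}d\psi_\mu+N^\nu d\alpha,\qquad\text{that is,}\qquad F^{I\nu}=\frac{\partial(\phi u^\nu)}{\partial\psi_I}.
\eeq
By \eqref{Omega} there is a smooth $5\times5$ matrix $B(\psi)$ such that
\[
\Omega^\mu{}_\nu=B^{\mu J}\partial_\nu\psi_J,\qquad \Gamma_\nu=B^{4J}\partial_\nu\psi_J .
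\]
This matrix is not symmetric, but its symmetric part is positive definite.

\begin{Lemma}\label{Lemma_B}
For every variation $\delta\psi\neq0$,
\[
\delta\psi\cdot B\,\delta\psi=\beta\eta\,\delta u^\mu\delta u_\mu+\beta a\Big(\frac{\delta p}{w}\Big)^2+\kappa\,(\delta\alpha)^2>0 .
\]
\end{Lemma}

\begin{proof}
Let $\omega$ and $\Gamma$ denote the expressions in \eqref{Omega} with $\partial_\nu$ replaced by $\delta$. Since $u_\mu\delta u^\mu=0$,
\[
\delta\psi\cdot B\,\delta\psi=\beta\eta\,\delta u^\mu\delta u_\mu-\omega\,\delta\beta+\Gamma\,\delta\alpha .
\]
By \eqref{Gibbs}, $-\delta\beta=(\beta\,\delta p-n\,\delta\alpha)/w$. The last two terms therefore add up to
\[
\frac{\beta\,\delta p}{w}\,\omega+\frac{n\eta}{w^2}\,\delta p\,\delta\alpha+\kappa(\delta\alpha)^2 ,
\]
and the mixed terms cancel when we insert $\omega$. The result is positive because $\delta u$ is spacelike or zero, and $\delta p=\delta\alpha=0$ implies $\delta\beta=0$.
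\end{proof}

\begin{Lemma}\label{Lemma_wave}
The system \eqref{NS} has the form
\beq\label{wave}
\partial_\nu F^{I\nu}=\partial^\nu\big(B^{IJ}\partial_\nu\psi_J\big)+Z^I,
\eeq
where $Z$ is a quadratic form in $\partial\psi$ with smooth coefficients depending on $\psi$. If $\psi$ depends only on $x=x^1$, then
\beq\label{planar}
\cT^{\mu1}=F^{\mu1}-B^{\mu J}\psi_J',\qquad \cN^1=F^{41}-B^{4J}\psi_J' .
\eeq
\end{Lemma}

\begin{proof}
Equation \eqref{wave} holds with $Z^4=0$ and
\[
Z^\mu=\partial_\nu\big(\Omega^{\nu\mu}-g^{\mu\nu}\tr\Omega\big)=\partial_\nu\big(B^{\nu J}\partial^\mu\psi_J\big)-\partial^\mu\big(B^{\nu J}\partial_\nu\psi_J\big),
\]
in which the second derivatives of $\psi$ cancel. If $\psi=\psi(x)$, then $\Omega^{1\mu}=g^{\mu1}B^{1J}\psi_J'=g^{\mu1}\tr\Omega$, which gives \eqref{planar}.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_frame}}
\textbf{(i)} Write $\omega_u=u^\nu\omega_\nu$, so that $\tr\Omega=\eta\vartheta+\omega_u$. Projecting \eqref{NS} gives $\pi^{\mu\nu}=-\eta\Sigma^{\mu\nu}$ and
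\begin{gather*}
\cE=\omega_u-\eta\vartheta,\qquad \cP=\omega_u+\tfrac13\eta\vartheta,\qquad \cQ^\mu=\eta Du^\mu-\Pi^{\mu\nu}\omega_\nu,\\
\cM=u^\nu\Gamma_\nu,\qquad \cJ^\mu=-\Pi^{\mu\nu}\Gamma_\nu .
\end{gather*}
Hence
\[
\cJ^\mu-\frac nw\cQ^\mu=-\kappa\,\Pi^{\mu\nu}\partial_\nu\alpha-\frac{n\eta}{w^2}\big(wDu^\mu+\Pi^{\mu\nu}\partial_\nu p\big),
\]
and the bracket vanishes by \eqref{Euler}. The Euler equations also give $D(\rho,n)^T=-\vartheta U$. By \eqref{H}, $Dp=-\sigma^2w\vartheta$ and $D\alpha=-\beta p_n\vartheta$. Using $np_n/w=\sigma^2-p_\rho$ we find
\[
\omega_u=\big(-a\sigma^2+\eta(\sigma^2-p_\rho)\big)\vartheta,\qquad
p_n\cM=(\sigma^2-p_\rho)(\omega_u-\eta\sigma^2\vartheta)-\kappa\beta p_n^2\vartheta .
\]
Therefore
\begin{align*}
\cP-p_\rho\cE-p_n\cM&=(1-\sigma^2)\omega_u+\Big(\eta\big(\tfrac13+p_\rho+\sigma^2(\sigma^2-p_\rho)\big)+\kappa\beta p_n^2\Big)\vartheta\\
&=\Big(-a\sigma^2(1-\sigma^2)+\eta\big(\tfrac13+\sigma^2\big)+\kappa\beta p_n^2\Big)\vartheta=-\zeta\vartheta
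\end{align*}
by the definition of $a$. This proves \eqref{equiv}.

\smallskip\noindent\textbf{(ii)} By Lemma \ref{Lemma_B} the matrix $B$ is invertible, so \eqref{wave} can be solved for $\Box\psi$. Local well-posedness and propagation within light cones are classical for semilinear wave systems; see for instance \cite{HKM} for the former.

\smallskip\noindent\textbf{(iii)} The linearized equation is $A^\nu\partial_\nu\delta\psi=B\,\Box\delta\psi$, where $A^\nu$ is the Hessian of $\phi u^\nu$. We first show that the four-vector $\delta\psi\cdot A^\nu\delta\psi$ is future timelike for $\delta\psi\ne0$. In the rest frame, with $\delta\mathbf r=(\delta\rho,\delta n)^T$, we compute from \eqref{potential} and \eqref{Gibbs} that
\[
\delta\psi\cdot A^0\delta\psi=\delta\mathbf r\cdot H\delta\mathbf r+\beta w|\delta u|^2,\qquad \delta\psi\cdot A^k\delta\psi=2\beta\,\delta p\,\delta u^k .
\]
By \eqref{H} and the Cauchy-Schwarz inequality, $\delta\mathbf r\cdot H\delta\mathbf r\ge\beta(\delta p)^2/(w\sigma^2)$. The time component is thus positive and at least $2\beta|\delta p||\delta u|/\sigma$, and the claim follows from $\sigma<1$. Consequently, in every Lorentz frame,
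\beq\label{timelike}
|\xi_k\,e^*A^ke|<|\xi|\,e^*A^0e\qquad\text{for } e\in\mathbb C^5\setminus\{0\},\ \xi\ne0 .
\eeq
For $0\le t\le1$ set $B_t=(1-t)B+tA^0$ and consider
\[
\det\big(\Lambda A^0+i(1-t)\xi_kA^k+(\Lambda^2+|\xi|^2)B_t\big)=0 .
\]
For $t=0$ this is the dispersion relation. Since $\operatorname{Re}e^*B_te>0$ for $e\ne0$, the polynomial has degree ten for all $t$. Suppose $\Lambda=i\tau$ is an imaginary root with null vector $e$. Multiplying by $e^*$ and taking the real part gives $|\tau|=|\xi|$. What remains is $\tau e^*A^0e+(1-t)\xi_ke^*A^ke=0$, which contradicts \eqref{timelike}. So no root crosses the imaginary axis. For $t=1$ the roots solve $\Lambda^2+\Lambda+|\xi|^2=0$ and have negative real part. \hfill$\Box$

\section{Shock Profiles and Entropy Production}\label{Sec_profiles}

\subsection{The profile equation}
By \eqref{potential} and \eqref{planar}, the equations in \eqref{profile} read
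\beq\label{ODE}
B(\psi)\psi'=\nabla\cL(\psi),\qquad \cL=\phi u^1-q^\mu\psi_\mu-j\alpha .
\eeq
This is a smooth ordinary differential equation. Its rest points are the critical points of $\cL$, that is, the states with fluxes $q^\mu,j$. We call them RH states. At an RH state,
\beq\label{Ljs}
\cL=\phi u^1-\psi_\mu T^{\mu1}-\alpha N^1=js .
\eeq
Along a non-constant solution, Lemma \ref{Lemma_B} gives
\beq\label{Lyap}
\frac{d}{dx}\cL(\psi)=\psi'\cdot B\psi'>0 .
\eeq
The use of $\cL$ as a Lyapunov function goes back to Godunov \cite{Godunov}; see \cite{CS} for magnetohydrodynamics and \cite{FT24} for barotropic relativistic fluids. The main task is to confine the relevant orbit to a compact set for shocks of any strength. From here on, the only property of $B$ we need for existence and uniqueness is the positivity in Lemma \ref{Lemma_B}.

In the next two subsections we assume that $j>0$ and $q^2=q^3=0$, and that there are at least two RH states. We write $S=u^1$ and $C=\sqrt{1+S^2}$, and from now on $v=S/C$. Every RH state has $u^2=u^3=0$ and satisfies
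\beq\label{RH2}
nS=j,\qquad wSC=q^0,\qquad wS^2+p=q^1 .
\eeq
In particular $S>0$ and $q^0>0$, and
\beq\label{RH3}
p+q^0v=q^1,\qquad \rho=\bar\rho(S):=\frac{q^0}{v}-q^1,\qquad n=\bar n(S):=\frac jS .
\eeq
The formula for $\rho$, obtained by contracting $T^{\mu1}=q^\mu$ with $u_\mu$, is the density function of \cite{CR}; it also appears in \cite{FT24}.

\subsection{The Rankine-Hugoniot states}
The following lemma is classical in substance \cite{Weyl,Israel,Thorne}. We include a proof.

\begin{Lemma}\label{Lemma_RH}
There are exactly two RH states. They can be labelled so that
\[
v_1>\sigma_1,\qquad v_2<\sigma_2,\qquad S_2<S_1,\qquad s_1<s_2 .
\]
Moreover $q^0>q^1$.
\end{Lemma}

\begin{proof}
Let $h=w/n$, so that $dh=\theta\,ds+dp/n$, and define
\[
K(p,s)=j^2h^2+(q^1-p)^2-(q^0)^2 .
\]
Then $K_s>0$ and $K_p=2(j^2V+p-q^1)$. By (A3), $K_p$ is strictly increasing in $s$ and strictly convex in $p$. At an RH state, \eqref{RH2} gives $K=K_p=0$. Since $V_p=-(1-\sigma^2)/(n\sigma)^2$, it also gives
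\beq\label{Kpp}
K_{pp}=2C^2\Big(1-\frac{v^2}{\sigma^2}\Big).
\eeq
By \eqref{RH3}, an RH state is determined by its pressure, and a larger pressure means a smaller $S$. Take any two RH states, with $p_1<p_2$.

Suppose $s_1\ge s_2$. Then $K_p(p_1,s_2)\le0=K_p(p_2,s_2)$, so $K_p(\cdot,s_2)<0$ on $(p_1,p_2)$ by convexity. Thus $K(p_1,s_2)>0=K(p_1,s_1)$, which contradicts $K_s>0$. Hence $s_1<s_2$.

It follows that $K_p(p_2,s_1)<0=K_p(p_1,s_1)$, and convexity gives $K_{pp}(p_1,s_1)<0$. It also follows that $K(p_1,s_2)>0=K(p_2,s_2)$. So $K_p(\cdot,s_2)$ is negative somewhere in $(p_1,p_2)$, and convexity gives $K_{pp}(p_2,s_2)>0$. By \eqref{Kpp}, $v_1>\sigma_1$ and $v_2<\sigma_2$. If there were three RH states, the middle one would be both subsonic and supersonic.

Finally, $K_p(\cdot,s_1)>0$ on $(0,p_1)$ by convexity. Hence $\lim_{p\to0}K(p,s_1)<0$, and so $(q^1)^2<(q^0)^2$.
\end{proof}

\subsection{Reduction to a scalar function}
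We now assume that $\psi_\pm$ form a Lax shock, so that $\psi_-$ and $\psi_+$ are the states $1$ and $2$ of Lemma \ref{Lemma_RH}. We use $(S,u^2,u^3,\beta,\alpha)\in\R^3\times\cO$ as coordinates. For $S>0$,
\[
\cL=S\big(\phi(\beta,\alpha)+\beta\bar\rho(S)-\alpha\bar n(S)\big)+\beta q^0(u^0-C).
\]
The pairs $(\rho,n)$ that belong to thermodynamic states form an open set. Let $I\subset(0,\infty)$ be the maximal open interval containing $S_-$ on which $(\bar\rho,\bar n)$ lies in this set. Denote the corresponding quantities by $\bar\beta(S),\bar\alpha(S),\bar p(S),\bar s(S)$. For $S\in I$ we obtain
\beq\label{split}
\cL=j\bar s(S)+S\,\cD+\beta q^0(u^0-C),
\eeq
where
\[
\cD=\phi(\beta,\alpha)-\phi(\bar\beta,\bar\alpha)-\nabla\phi(\bar\beta,\bar\alpha)\cdot(\beta-\bar\beta,\alpha-\bar\alpha).
\]
The last two terms in \eqref{split} are non-negative. They vanish together exactly on the curve
\beq\label{curve}
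(\beta,\alpha)=(\bar\beta(S),\bar\alpha(S)),\qquad u^2=u^3=0 .
\eeq
So the critical points of $\bar s$ correspond to RH states. Differentiating $\cL$ along \eqref{curve} gives
\beq\label{sprime}
j\,\bar s'=\bar\beta\,\big(\bar p+q^0v-q^1\big).
\eeq
The bracket is the scalar function that governs the profiles in \cite{CR}. Here it governs the minimum of $\cL$ over the other four variables. At a critical point we have $d\bar p=\sigma^2d\bar\rho=-\sigma^2q^0v^{-2}dv$, and thus
\beq\label{ssecond}
j\,\bar s''=\bar\beta q^0\Big(1-\frac{\sigma^2}{v^2}\Big)\frac{dv}{dS}.
\eeq

\begin{Lemma}\label{Lemma_curve}
We have $I\supset[S_+,\infty)$ and $\bar s\ge s_-$ on $[S_+,\infty)$, and $\bar s(S)\to\infty$ as $S\to\infty$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lemma_RH}, $\bar s$ has no critical point other than $S_\pm$, and by \eqref{ssecond} it has a strict local minimum at $S_-$. So $\bar s\ge s_-$ on $I\cap[S_+,\infty)$. In terms of the function $\rho(n,s)$ this says
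\beq\label{above}
\bar\rho(S)\ge\rho(\bar n(S),s_-).
\eeq
At fixed $n$ we have $\rho_s=n\theta>0$, and $\theta$ increases with $\rho$ because $H>0$. Hence $\rho(n,s)\to\infty$ as $s\to\infty$. By (A2), every $S>0$ that satisfies \eqref{above} therefore gives a thermodynamic state. If $I$ had an endpoint in $[S_+,\infty)$, then \eqref{above} would hold there by continuity, contradicting the maximality of $I$.

As $S\to\infty$ we have $\bar n\to0$, while $\bar\rho\to q^0-q^1>0$. Since $\rho(n,s)\to0$ as $n\to0$ for each fixed $s$, this forces $\bar s\to\infty$.
\end{proof}

Fix $S_*>S_-$ with $\bar s(S_*)>s_+$. By \eqref{split},
\beq\label{walls}
\cL\ge js_+\quad\text{on the hypersurfaces }\{S=S_+\}\text{ and }\{S=S_*\}.
\eeq

\begin{Lemma}\label{Lemma_compact}
The set $\cK=\{S_+\le S\le S_*,\ \cL\le js_+\}$ is a compact subset of $\R^3\times\cO$.
\end{Lemma}

\begin{proof}
By \eqref{split} and Lemma \ref{Lemma_curve}, both $\cD$ and $\beta(u^0-C)$ are bounded on $\cK$. The points $(\bar\beta,\bar\alpha)(S)$, $S\in[S_+,S_*]$, form a compact subset of $\cO$. So there are $r_0,d_0>0$ such that $\cD\ge d_0$ on the circle of radius $r_0$ about $(\bar\beta,\bar\alpha)$. By convexity,
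\[
\cD\ge\frac{d_0}{r_0}\,|(\beta-\bar\beta,\alpha-\bar\alpha)|
\]
outside this circle. Hence $(\beta,\alpha)$ is bounded on $\cK$. Then $\phi$ is bounded on $\cK$ as well, and by (A2) the point $(\beta,\alpha)$ stays in a compact subset of $\cO$. In particular $\beta$ is bounded away from zero, so $u^0$ is bounded. Since $\cK$ is closed in $\R^3\times\cO$, it is compact.
\end{proof}

\begin{Lemma}\label{Lemma_rest}
Both rest points of \eqref{ODE} are hyperbolic, and $\psi_-$ is a source. The stable manifold of $\psi_+$ is a curve transversal to $\{S=S_+\}$.
\end{Lemma}

\begin{proof}
Let $A$ be the Hessian of $\cL$ at $\psi_\pm$. In the coordinates $S$, $(\beta-\bar\beta,\alpha-\bar\alpha)$, $(u^2,u^3)$ it is block diagonal by \eqref{split}, with blocks $j\bar s''$, $S\nabla^2\phi$ and $(\beta q^0/C)\,\mathrm{Id}$. By \eqref{ssecond}, $A$ is positive definite at $\psi_-$. At $\psi_+$ it is invertible, has exactly one negative eigenvalue, and is positive definite on the tangent space of $\{S=S_+\}$.

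The linearization of \eqref{ODE} is $B^{-1}A$, and we count its eigenvalues by the usual inertia argument. Let $B_t=(1-t)B+t\,\mathrm{Id}$, $0\le t\le 1$. Suppose $Ae=i\tau B_te$ with $\tau$ real and $e\ne0$. Since $e^*Ae$ is real, $\tau\operatorname{Re}e^*B_te=0$. So $\tau=0$, which is impossible because $A$ is invertible. Hence $B^{-1}A$ has no imaginary eigenvalues, and it has as many in the left half plane as $A$ does.

At $\psi_+$ there is thus exactly one stable eigenvalue $\Lambda$, necessarily real. Its eigenvector satisfies $e\cdot Ae=\Lambda\,e\cdot Be<0$, so it is not tangent to $\{S=S_+\}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_profiles}}
Suppose a profile exists. By \eqref{Ljs} and \eqref{Lyap}, $js_-<js_+$. So $j\neq0$, and with our normalization $j>0$ and $s_-<s_+$. Lemma \ref{Lemma_RH} now gives \eqref{Lax}.

Conversely, assume \eqref{Lax}. By Lemma \ref{Lemma_rest}, exactly two non-constant orbits tend to $\psi_+$ as $x\to\infty$, one from the side $S>S_+$ and one from the side $S<S_+$. On both we have $\cL<js_+$ by \eqref{Lyap}. By \eqref{walls}, neither meets $\{S=S_+\}$ or $\{S=S_*\}$.

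The second orbit therefore stays in $\{S<S_+\}$ and does not come from $\psi_-$. The first stays in $\cK$, so by Lemma \ref{Lemma_compact} it is defined for all $x\in\R$. Its limit set as $x\to-\infty$ is non-empty and invariant, and $\cL$ is equal to a constant less than $js_+$ on it. By \eqref{Lyap} this set consists of rest points, so it is $\{\psi_-\}$. This proves (I) and the uniqueness in (II).

The reflection $(u^2,u^3)\mapsto-(u^2,u^3)$ maps the profile to a translate of itself. Since it preserves the strictly increasing function $\cL(\psi(x))$, the translation is trivial, and $u^2=u^3=0$. Convergence to $\psi_\pm$ is exponential because the rest points are hyperbolic. The matrix $B$ is linear in $(\eta,\zeta,\kappa)$, so multiplying these by $\varepsilon$ replaces $x$ by $x/\varepsilon$, and the $L^2$ bound follows by a change of variables. This proves (II).

Finally, $\mathfrak s^1=\cL(\psi)$ on the profile, so (III) is \eqref{Lyap}. \hfill$\Box$

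\section{Shock Profiles in the BDN Model}\label{Sec_BDN}

\subsection{The profile equation}
Write $S=\sinh y$, $C=\cosh y$, $v=\tanh y$, and $\tau=\ln\theta$, which equals $\frac14\ln p$ up to a constant. We decompose $\cT^{\mu1}=q^\mu$ along $u^\mu=(C,S)$ and $e^\mu=(S,C)$. For a profile, \eqref{BDN} gives $\cE=\chi C(3v\tau'+y')$, $\cQ^\mu=Qe^\mu$ with $Q=\lambda C(\tau'+vy')$, and $\Sigma^{\mu\nu}e_\mu e_\nu=\frac43Cy'$. The two equations are
\begin{align*}
(3p+\cE)S+QC&=q^0C-q^1S,\\
\big(p+\tfrac13\cE-\tfrac43\eta Cy'\big)C+QS&=q^1C-q^0S .
\end{align*}
We measure $p$ in units of $q^0$ and set $q=q^1/q^0$. Then
\beq\label{BDNode}
\frac{C}{q^0}\;b\binom{\tau'}{y'}=\binom{r_1}{r_2},\qquad
b=\begin{pmatrix}3\chi v^2+\lambda&(\chi+\lambda)v\\(\chi+\lambda)v&\lambda v^2+\frac13(\chi-4\eta)\end{pmatrix},
\eeq
where
\[
r_1=1-qv-3pv,\qquad r_2=q-v-p .
\]
We set $G=r_1-3vr_2=1-4qv+3v^2$. The RH states are the solutions of $G=r_2=0$. Thus $G=3(v-v_+)(v-v_-)$, and
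\beq\label{BDNRH}
v_+=\frac1{3v_-}\in\Big(\frac13,\frac1{\sqrt3}\Big),\quad q=\tfrac34(v_++v_-)\in\Big(\frac{\sqrt3}2,1\Big),\quad p_\pm=\frac{1-v_\pm^2}{4v_\pm}.
\eeq
At these states,
\beq\label{Jac}
\frac{\partial(r_1,r_2)}{\partial(\tau,y)}=-4p\begin{pmatrix}3v&1\\1&v\end{pmatrix}.
\eeq

We first recall the argument of \cite{F21} for frames that are not sharply causal. At $v=1$ we have $\det b=\frac43\big(\lambda(\chi-\eta)-3\chi\eta\big)>0$. So $b$ is positive definite at $\psi_-$ when $v_-$ is close to $1$. By \eqref{Jac}, $\psi_-$ is then a sink, and no non-constant solution tends to it as $x\to-\infty$.

From now on the frame is sharply causal. Put
\[
c=\tfrac13\sqrt{1-4\eta/\chi}\in[0,\tfrac13),\qquad \hat\chi=1+3c^2,\qquad \hat\lambda=1-9c^2 .
\]
Then $\lambda/\chi=\hat\lambda/\hat\chi$, and $c=0$ is the case $\chi=\lambda=4\eta$. After removing a positive factor we may take
\[
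b_{11}=3\hat\chi v^2+\hat\lambda,\qquad b_{12}=(\hat\chi+\hat\lambda)v,\qquad b_{22}=\hat\lambda v^2+3c^2\hat\chi .
\]
A computation gives
\[
\Delta(v):=-\det b=3\hat\chi\hat\lambda\,(1-v^2)(v^2-c^2),
\]
so $c$ is the slow characteristic speed. By Cramer's rule, \eqref{BDNode} implies
\beq\label{Cramer}
\varpi\Delta\,\tau'=X:=b_{12}r_2-b_{22}r_1,\qquad \varpi\Delta\,y'=Y:=b_{12}r_1-b_{11}r_2,
\eeq
where $\varpi$ is a smooth positive function of the state. We record two identities:
\beq\label{XY}
Y=(\hat\chi+\hat\lambda)\,vG+\hat\lambda(3v^2-1)\,r_2,\qquad b_{12}X+b_{22}Y=\Delta\,r_2 .
\eeq
In the strip $c<v<1$, equation \eqref{BDNode} has the same oriented orbits as the smooth system
\beq\label{desing}
\dot\tau=X,\qquad \dot y=Y .
\eeq
Its only rest points in the strip are $\psi_\pm$. By \eqref{Jac} and $\det b<0$, its Jacobian determinant is negative at $\psi_-$ and positive at $\psi_+$. So $\psi_-$ is a saddle, and every profile leaves $\psi_-$ along one of the two unstable orbits.

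\subsection{The supersonic part of the layer}

\begin{Lemma}\label{Lemma_super}
Assume $c=0$ or $v_-\ge4/5$. One unstable orbit of $\psi_-$ remains in $\{v>v_-\}$. The other one, denoted by $\gamma$, has decreasing $v$ until it crosses the sonic line $v=1/\sqrt3$ at a finite pressure $p_*>0$. If $v_-\ge4/5$, then
\beq\label{pstar}
p_*\le k\,e^{-6c^2y_-},
\eeq
where $k$ depends only on $c$.
\end{Lemma}

\begin{proof}
On the line $v=v_-$, \eqref{XY} gives $Y=\hat\lambda(3v_-^2-1)(p_--p)$. On the line $p=p_-$ we have $r_2=v_--v$ and $r_1=r_2/v_-$, so that
\[
X=\frac{v_--v}{v_-}\Big(\hat\chi(vv_--3c^2)+\hat\lambda v(v_--v)\Big).
\]
The bracket is positive for $1/\sqrt3\le v\le v_-$, because $3c^2<\frac13$. It is also positive for $v_-\le v<1$. Indeed, it equals $v(2v_--v)$ if $c=0$, and it is at least $v_-^2-\frac13-(1-v_-)>0$ if $v_-\ge4/5$.

Hence the Jacobian of \eqref{desing} at $\psi_-$ has negative off-diagonal entries, and its unstable eigenvector has components of opposite signs. One unstable orbit enters $\{v>v_-,\,p<p_-\}$, and by the signs just computed it cannot leave this set. The other orbit $\gamma$ enters $\{v<v_-,\,p>p_-\}$ and stays there as long as $v\ge1/\sqrt3$.

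On this part of $\gamma$ we have $r_2<v_--v$. Also $0\le3v^2-1\le3v(v-v_+)$, since $3vv_+=v/v_-\le1$. Therefore $(3v^2-1)r_2\le-vG$, and \eqref{XY} gives
\[
Y\le\hat\chi\,vG<0,\qquad \frac{r_2}{|Y|}\le\frac1{3\hat\chi v(v-v_+)} .
\]
We may thus use $y$ as a parameter. By the second identity in \eqref{XY},
\beq\label{slope}
-\frac{d\tau}{dy}=\frac{b_{22}}{b_{12}}+\frac{\Delta\,r_2}{b_{12}|Y|}\le\frac{b_{22}}{b_{12}}+\frac{\Delta}{3\hat\chi v(v-v_+)\,b_{12}} .
\eeq
The right hand side is bounded for $1/\sqrt3\le v\le v_-$. So $p$ remains bounded, and $\gamma$ crosses the sonic line.

Now let $v_-\ge4/5$, so that $v_+\le5/12$. At $v=1$ we have $b_{22}/b_{12}=\frac12(1-3c^2)$ and $\Delta=0$. Hence the right hand side of \eqref{slope} is at most $\frac12(1-3c^2)+k_0(1-v^2)$, with $k_0$ depending only on $c$. Since $(1-v^2)\,dy=dv$, integration gives
\[
p_*\le p_-\,e^{2(1-3c^2)y_-+4k_0}.
\]
By \eqref{BDNRH}, $p_-\le\sqrt3\,e^{-2y_-}$, and \eqref{pstar} follows.
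\end{proof}

\subsection{Proof of Theorem \ref{Thm_BDN} - Part II}
It remains to treat $c>0$. By \eqref{pstar}, a strong shock reaches the sonic line at a very low pressure, so we examine \eqref{desing} at $p=0$, $q=1$. There $r_1=r_2=1-v$, and
\[
Y=-(1-v)f(v),\qquad f(v)=b_{11}-b_{12}=3v^2-2v+1-3c^2(3-2v-3v^2).
\]
We claim that $f>0$ on $[c,1/\sqrt3]$. The last bracket is positive on this interval. If $c\le v<\frac13$, we replace $c$ by $v$ and obtain
\[
f(v)\ge(1-3v^2)(1-3v)(1+v)>0 .
\]
If $v\ge\frac13$, we use $3c^2<\frac13$ and obtain $f(v)>4v(v-\frac13)\ge0$. This proves the claim.

By continuity there are $\epsilon,k_1>0$, depending only on $c$, such that $Y<0$ and $|X/Y|\le k_1$ whenever
\[
c\le v\le1/\sqrt3,\qquad 0\le p\le\epsilon,\qquad 1-\epsilon\le q\le1 .
\]
The variable $y$ ranges over an interval of length less than $1$ in this region. Choose $v_*\ge4/5$ so that $v_->v_*$ implies $q>1-\epsilon$ and $p_*e^{4k_1}<\epsilon$, which is possible by \eqref{BDNRH} and \eqref{pstar}. For such shocks, $\gamma$ stays in $\{p<\epsilon\}$ with $Y<0$ until it meets the line $v=c$. It does so at a point $P$ with $Y(P)<0$. In particular it does not approach $\psi_+$.

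Suppose such a shock had a profile. By Lemma \ref{Lemma_super} the profile must follow $\gamma$, so it arrives at $P$ at some finite $x_0$. Consider the locally absolutely continuous function
\[
J(x)=\int_{\operatorname{artanh}c}^{y(x)}\Delta(\tanh y)\,dy .
\]
We have $J(x_0)=0$. Since $\Delta$ has the sign of $v-c$ near $v=c$, we also have $J\ge0$ near $x_0$. But by \eqref{Cramer}, $J'=Y/\varpi<0$ almost everywhere near $x_0$, so $J<0$ just to the right of $x_0$. This contradiction completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{Thm_BDN} - Part I}
Let $c=0$. Then $Y=2vG+(3v^2-1)r_2$ and $X=v(2-3v^2)r_2-v^2G$. We replace $p$ by $m=4p/(1-v^2)$. Along \eqref{desing},
\[
\dot v=(1-v^2)Y,\qquad \dot m/m=4X+2vY=6v(1-v^2)r_2 .
\]
Dividing the vector field by $1-v^2$, we obtain
\beq\label{vm}
\begin{aligned}
\dot v&=3v(1+v^2)-q(1+5v^2)+\tfrac14m(1-v^2)(1-3v^2),\\
\dot m&=6mv\,r_2,\qquad r_2=q-v-\tfrac14m(1-v^2).
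\end{aligned}
\eeq
Let $z=mv$, so that $z=1$ at $\psi_\pm$. From $4vr_2=(1-z)(1-v^2)-G$ we get
\begin{align}
4v\,\dot v&=(1+5v^2)\,G-(1-3v^2)(1-v^2)(1-z),\label{vdot}\\
4v^2\,\dot z/z&=(1-v^2)\big(G+(9v^2-1)(1-z)\big).\label{zdot}
\end{align}

\smallskip\noindent\textit{Step 1: A trapping region.}
At $z=\frac23$ the last bracket in \eqref{zdot} equals
\[
6\big(v-\tfrac13\big)^2+4(1-q)v>0 .
\]
So $z>\frac23$ along $\gamma$ as long as $v>0$, and by Lemma \ref{Lemma_super} the orbit $\gamma$ enters the convex set
\[
\mathcal W=\big\{(v,m):\ \tfrac15\le v\le\tfrac1{\sqrt3},\ mv\ge\tfrac23\big\}.
\]
On $v=1/\sqrt3$ we have $G<0$, so $\dot v<0$. On $v=\frac15$ we have $G>(1-3v)(1-v)=\frac8{25}$, and for $z\ge\frac23$ equation \eqref{vdot} gives
\[
4v\dot v>\frac65\cdot\frac8{25}-\frac{22}{25}\cdot\frac{24}{25}\cdot\frac13=\frac{64}{625}>0 .
\]
Hence $\mathcal W$ is forward invariant. In $\mathcal W$ we have $r_2<1-m/6$, so $\dot m<0$ for $m\ge6$. Thus $\gamma$ remains in a compact subset of $\mathcal W$. The only rest point in $\mathcal W$ is $\psi_+$.

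\smallskip\noindent\textit{Step 2: No periodic orbits.}
From \eqref{vm},
\[
m\Big(\partial_v\frac{\dot v}{m}+\partial_m\frac{\dot m}{m}\Big)=3+9v^2-10qv-z\Big(\frac72-\frac92v^2\Big).
\]
Since $z\ge\frac23$ and $q>\sqrt3/2$, the right hand side is less than $\frac23-5\sqrt3\,v+12v^2$ on $\mathcal W$. This convex function is negative at $v=\frac15$ and at $v=1/\sqrt3$, hence on all of $\mathcal W$. By Dulac's criterion, $\mathcal W$ contains no periodic orbit. The same computation shows that the Jacobian of \eqref{vm} at $\psi_+$ has negative trace. Its determinant is positive, so $\psi_+$ is a sink.

\smallskip
By the Poincar\'e-Bendixson theorem, $\gamma$ converges to $\psi_+$. The closure of $\gamma$ is a compact subset of $\{0<v<1,\ p>0\}$, on which $\varpi\Delta$ is bounded above and away from zero. Returning to the variable $x$ therefore gives a smooth profile defined on $\R$. It is unique up to translation, because by Lemma \ref{Lemma_super} the other unstable orbit stays in $\{v>v_-\}$. \hfill$\Box$

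\appendix

\section{Ideal gases}

We check (A1)--(A3) for the ideal gas with particle mass $m_0>0$ and adiabatic exponent $1<\gamma\le2$. It is given on $\cO=(0,\infty)\times\R$ by
\[
\phi=e^{\alpha-m_0\beta}\beta^{-1/(\gamma-1)},\qquad\text{so that}\qquad p=n\theta,\quad \rho=m_0n+\frac p{\gamma-1}.
\]
Here $\phi=e^{\alpha+f(\beta)}$ with $f''>0$, so the Hessian of $\phi$ is positive definite. Also $\sigma^2=\gamma p/w<\gamma-1\le1$. This is (A1). Next, $\phi\to\infty$ as $\beta\to0$ with $\alpha$ bounded, and $p=n^\gamma e^{(\gamma-1)s-\gamma}$. This gives (A2) with $s_0=-\infty$. Finally, with $E=e^{(\gamma-1)s/\gamma-1}$,
\[
V=m_0E\,p^{-1/\gamma}+\frac{\gamma}{\gamma-1}E^2p^{1-2/\gamma}.
\]
The first exponent of $p$ is negative and the second is non-positive, so $V_{pp}>0$. Clearly $V_s>0$, and (A3) holds. Theorem \ref{Thm_profiles} thus applies to these gases for all $\eta>0$, $\zeta\ge0$ and $\kappa>0$.

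\section*{Declarations}

\subsection*{Data Availability}
The proofs use no data and no numerical computation.

\subsection*{Declaration of AI Use}
The results and the text of this paper were produced by an AI system.

\end{document}
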